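\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{\textsc{Mean-Field Derivation of the Derivative Nonlinear Schr\"odinger Equation in $\rr^{1+1}$ for Arbitrary Coupling}}
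\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the derivative nonlinear Schr\"odinger equation (DNLS) from the dynamics of $N$ bosons on the line with pair interaction $(N-1)^{-1}v(x_i-x_j)(p_i+p_j)$. For the zero-range model $v=\lambda\delta$ we prove a norm approximation for every condensate in $H^1$, every $\lambda\in\rr$, every finite time and every self-adjoint realization of the Hamiltonian. This includes the range $|\lambda|>\pi$, where the $N$-body energy is unbounded below. For condensates in $H^3$ we obtain the optimal depletion $\mathcal O(N^{-1})$, and we prove convergence to DNLS for the potentials $N^\beta w(N^\beta x)$ for all $\beta>0$.
\end{abstract}

\section{Introduction}

Consider $N$ identical bosons on the line, and suppose that the strength of each collision is proportional to the total momentum of the colliding pair. With $p_j=-i\partial_{x_j}$, the wave function in the mean-field scaling obeys
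\begin{align}\label{HN}
i\partial_t\Psi_N=H_N\Psi_N,\qquad H_N=\sum_{j=1}^Np_j^2+\frac1{N-1}\sum_{i<j}v(x_i-x_j)(p_i+p_j),
\end{align}
where $v$ is real and even. The main example is $v=\lambda\delta$, known as the \emph{derivative $\delta$-function Bose gas} or the \emph{quantum DNLS model}. It has been studied by the Bethe ansatz since the 1990s; see \cite{KB,SMB,Sen,BBS}. Interactions of the same type occur in the chiral gauge theory of \cite{AGJPS}, which was realized in a Bose-Einstein condensate in \cite{Fro}.

The ansatz $\Psi_N\approx u^{\otimes N}$ with $v=\lambda\delta$ leads formally to DNLS in the form of Chen, Lee and Liu \cite{CLL},
\begin{align}\label{dnls}
iu_t+u_{xx}+2i\lambda|u|^2u_x=0,\qquad u(0)=u_0,\qquad \|u_0\|_{L^2}=1 .
\end{align}
The function $q=u\exp(-i\lambda\int_{-\infty}^x|u|^2)$ then solves $iq_t+q_{xx}+2i\lambda(|q|^2q)_x=0$. In the usual normalization of that equation the mass is $2|\lambda|$, so large coupling means large data. Bahouri and Perelman \cite{BP} proved global well-posedness in $H^{1/2}$ for arbitrary mass, and this was extended to $L^2$ in \cite{HKNV}. We ask whether the quantum model (\ref{HN}) converges to (\ref{dnls}) as $N\to\infty$. To our knowledge this has not been proved before, even for small $\lambda$ and smooth data.

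For the ordinary interaction $v(x_i-x_j)$ the one-dimensional problem is well understood. The cubic NLS was derived from short-range potentials in \cite{AGT,CH} and from the Lieb-Liniger model in \cite{AB,Ros}. There the interaction is of lower order than the kinetic energy. In contrast, $\delta(x_i-x_j)(p_i+p_j)$ scales exactly like the Laplacian, and it has no sign. The energy per particle of $u^{\otimes N}$ is
\begin{align}\label{energy}
\mathcal E(u)=\int dx\ \big\{|u_x|^2+\lambda|u|^2\im(\bar uu_x)\big\}.
\end{align}
If $|u|^2=\pi^{-1}\operatorname{sech}x$ and the phase of $u$ has derivative $-\frac\lambda2|u|^2$, then $\mathcal E(u)=\frac18(1-\lambda^2/\pi^2)$. By dilation, the $N$-body energy is unbounded below for every $N$ once $|\lambda|>\pi$. In that range it neither controls the kinetic energy nor selects a self-adjoint Hamiltonian.

The closest earlier work concerns attractive bosons in two dimensions, another scale-critical problem. For potentials of range $N^{-\beta}$, Nam and Napi\'orkowski \cite{NN} proved a norm approximation for $\beta<1$ under a stability condition, and Reichmann \cite{Rei} reached all $\beta>0$ assuming stability. Without stability, Bo{\ss}mann, Dietze and Nam \cite{BDN} treated $\beta<3/2$ and condensates in $H^4$. Momentum-dependent interactions also arise in the derivation of the planar Chern-Simons-Schr\"odinger equation from anyons \cite{GL,Any}. None of these results covers (\ref{HN}).

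In this article we derive (\ref{dnls}) with no stability assumption and no lower bound on the range of $v$. The main point is that the instability requires a fixed fraction of all particles to gather in a short interval, which is extremely unlikely in a state with few excitations. We turn this into an elliptic estimate for the exact Hamiltonian, whose constant depends on $v$ only through its total variation.

\section{Notations and Main Statement}\label{s2}

\noindent\textbf{Notations}. Inner products and forms are antilinear in the first argument. We write $\|\cdot\|$ for $L^2$ norms and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert-Schmidt norm, and $\ip p=(1+p^2)^{1/2}$. The symmetric subspaces of $L^2(\rr^N)$ and $H^{\pm1}(\rr^N)$ are $\HH$ and $\HH^{\pm1}$. Throughout, $v$ is a real even measure, which may depend on $N$, and $L$ is a fixed number with
\begin{align*}
\max\{1,\ |\lambda|,\ |v|(\rr)\}\le L,\qquad N\ge120L .
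\end{align*}

Let $\tau_zF(x,x_3,\dots)=F(x+z,x,x_3,\dots)$. We have the trace inequalities
\begin{align}\label{trace}
\|\tau_zF\|^2\le\|F\|\,\|\partial_1F\|,\qquad \||p|^{1/2}\tau_zF\|^2\le\tfrac12\big(\|\partial_1F\|^2+\|\partial_2F\|^2\big),
\end{align}
where $p$ acts on $x$. The first follows from $\|f\|_\infty^2\le\|f\|\|f'\|$. The second follows from Cauchy-Schwarz in Fourier space, since $\int(\xi^2/2+2\eta^2)^{-1}d\eta=\pi/|\xi|$. Hence
\begin{align*}
W(F,G)=\int dv(z)\ \ip{\tau_zF,p\,\tau_zG},\qquad
\sH(F,G)=\ip{\nabla F,\nabla G}+\frac1{N-1}\sum_{i<j}W_{ij}(F,G)
\end{align*}
are bounded Hermitian forms on $H^1$, where $W_{ij}$ is $W$ in the variables $x_i,x_j$. In fact
\begin{align}\label{Hbdd}
|\sH(F,G)|\le(1+L/2)\|\nabla F\|\|\nabla G\| .
\end{align}
We regard $\sH$ as an operator $\HH^1\to\HH^{-1}$. A \emph{realization} of $H_N$ is any self-adjoint operator $H$ on $\HH$ that extends the restriction of $\sH$ to
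\[
\mathcal D=\{\Psi\in\HH^1\mid\sH\Psi\in\HH\}.
\]

\begin{remark}
Realizations always exist; see Proposition \ref{elliptic}. If $v\in L^1$ or $|v|(\rr)<2$, the interaction has relative form bound less than one, so the realization is unique. For $v=\lambda\delta$, a function in $\mathcal D$ satisfies, in the weak sense, the Bethe ansatz condition $(\partial_2-\partial_1)\Psi=\frac{\lambda}{2(N-1)}(p_1+p_2)\Psi$ at $x_2=x_1+0$.
\end{remark}

Given a normalized $u\in H^1(\rr)$, put $P=|u\rangle\langle u|$, $Q=1-P$ and
\[
\cN=\sum_jQ_j,\qquad \cK=\sum_jQ_j\ip{p_j}^2Q_j,\qquad \Pi_n=\mathbf 1(\cN\le n).
\]
Then $\cN\le\cK$. We let $R$ denote an upper bound for $\|u\|_{H^1}$, so that
\begin{align}\label{TK}
\|\nabla\Psi\|\le\|\cK^{1/2}\Psi\|+R\sqrt N\|\Psi\| .
\end{align}
Let $\cF_u$ be the bosonic Fock space over $u^\perp$. Following \cite{LNSS}, the map
\begin{align}\label{exc}
(\phi_n)_{n=0}^N\longmapsto\sum_{n=0}^Nu^{\otimes(N-n)}\otimes_s\phi_n:=\sum_{n=0}^N\frac{a^*(u)^{N-n}}{\sqrt{(N-n)!}}\,\phi_n
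\end{align}
is unitary from the sectors $n\le N$ of $\cF_u$ onto $\HH$. It identifies $\cN$ and $\cK$ with the second quantizations of $1$ and $Q\ip p^2Q$, for which we keep the same letters.

We use the following known facts about (\ref{dnls}). For each integer $k\ge1$ and $u_0\in H^k$ there is a global solution $u\in C(\rr;H^k)$. It conserves the $L^2$ norm and $\mathcal E$, and $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T];H^1)$ for every $T$. These facts follow, through the gauge transformation in \S1, from the local theory \cite{Hay,HO,Tak} and the global theorem of \cite{BP}.

\medskip
\noindent\textbf{Main Statement and Structure}. Our first result concerns the zero-range model.

\begin{thm}[Derivation of DNLS in the Energy Space]\label{main1}
Suppose $\lambda\in\rr$, $v=\lambda\delta$ and $u_0\in H^1$. Let $u$ solve (\ref{dnls}) and put $\mu(t)=2\lambda\int|u|^2\im(\bar uu_x)\,dx$. There are unit vectors $\Phi_B(t)=(\phi_n(t))_{n\ge0}\in\cF_{u(t)}$, independent of $N$, such that for every $T>0$, every realization $H$ and all $|t|\le T$, the state $\Psi_N(t)=e^{-itH}u_0^{\otimes N}$ satisfies
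\begin{align}
\Big\|\Psi_N(t)-e^{\frac{iN}2\int_0^t\mu}\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\phi_n(t)\Big\|&\le CN^{-1/6},\label{norm}\\
\|Q_1(t)\Psi_N(t)\|^2&\le CN^{-1/3}.\label{dep1}
\end{align}
The constant $C$ depends only on $L$, $T$ and $\sup_{|t|\le T}\|u(t)\|_{H^1}$.
\end{thm}

\begin{remark}
For smooth $u_0$, the vector $\Phi_B$ is the Bogoliubov evolution of the vacuum; see Proposition \ref{bog}. For $u_0\in H^1$ it is the limit of these evolutions.
\end{remark}

\begin{remark}
The depletion $\|Q_1\Psi_N\|^2$ is the expected fraction of particles outside the condensate. Since $1-P^{\otimes k}\le Q_1+\dots+Q_k$, the $k$-particle marginals satisfy $\Tr|\gamma_N^{(k)}-P^{\otimes k}|\le2\sqrt k\,\|Q_1\Psi_N\|$. Thus (\ref{dep1}) gives convergence of all marginals in trace norm.
\end{remark}

The second result allows general interactions and initial states. We measure the distance from $v$ to $\lambda\delta$ by
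\[
\sd=\sup\Big\{\Big|\int f\,dv-\lambda f(0)\Big|\ :\ f\in C^1(\rr),\ \|f\|_\infty+\|f'\|_\infty\le1\Big\}\le 2L.
\]

\begin{thm}[Optimal Depletion, Uniformly in the Interaction]\label{main2}
Suppose $\lambda\in\rr$, $u_0\in H^3$ and $T>0$. There is $C=C(\lambda,L,T,u_0)$ such that for every $v$ as above, every realization $H$ and every normalized $\Psi_0\in\HH^1$,
\begin{align}\label{dep2}
\sup_{|t|\le T}\|Q_1(t)e^{-itH}\Psi_0\|^2\le C\Big(\|\ip{p_1}Q_1(0)\Psi_0\|^2+\frac1N+\sd^2\Big).
\end{align}
\end{thm}

\begin{cor}
Let $w$ be real and even with $\int(1+|x|)|w|<\infty$, and let $\beta>0$. Take $v=N^\beta w(N^\beta x)$, $\lambda=\int w$ and $\Psi_0=u_0^{\otimes N}$ with $u_0\in H^3$. Then $\sd\le CN^{-\beta}$, and hence the depletion is at most $C(N^{-1}+N^{-2\beta})$ on bounded time intervals.
\end{cor}

\begin{remark}
The term $1/N$ in (\ref{dep2}) cannot be improved; see \S\ref{opt}. We do not claim that the exponents in Theorem \ref{main1} are optimal, and we do not treat data below $H^1$.
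\end{remark}

The article is organized as follows. In \S\ref{s3} and \S\ref{s4} we prove the elliptic estimate, Proposition \ref{elliptic}. In \S\ref{s5} we deduce Proposition \ref{compare}, which compares the exact dynamics with an approximate solution whose error lies only in $H^{-1}$. In \S\ref{s6} we prove a Hilbert-Schmidt bound for the linearized DNLS flow. We build two approximate solutions in \S\ref{s7} and prove the theorems in \S\ref{s8}. We consider $0\le t\le T$, the argument for negative times being the same.

\section{Estimates for the $N$-Body Form}\label{s3}

The goal of this section is to bound the interaction by the kinetic energy and a potential that detects large clusters. In \S\ref{s3}--\S\ref{s5} the constant $C$ depends only on $L$ and $R$, unless stated otherwise. Put
\[
m=\Big\lfloor\frac N{4L}\Big\rfloor,\qquad M=\Big\lfloor\frac m2\Big\rfloor,\qquad
\ell(x_1,\dots,x_N)=\min_{|S|=m}\ \max_{i,j\in S}|x_i-x_j|,\qquad \cV=\frac{10N}{\ell^2}.
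\]
An open interval of length $\ell$ contains at most $m-1$ particles. The function $\ell$ is symmetric and Lipschitz, with $|\partial_j\ell|\le1$ and $|\nabla\ell|\le\sqrt2$. Its zero set is a finite union of subspaces of codimension $m-1\ge3$. Thus $C_c^\infty(\{\ell>0\})$ is dense in $H^1$. By Hardy's inequality, $\cV$ is a bounded form on $H^1$ for each fixed $N$.

\begin{prop}\label{stab}
As forms on $H^1(\rr^N)$, we have $\sH+\cV\ge\frac12(-\Delta+\cV)$.
\end{prop}

\begin{proof}
Let $\Psi\in C_c^\infty(\{\ell>0\})$. Fix $z$, and for $i<j$ put $\chi_{ij}=(1-2|x_i-x_j-z|/\ell)_+$. This function equals one on $\{x_i-x_j=z\}$, and $|\partial_k\chi_{ij}|\le3/\ell$. Let $\tau_z^{ij}$ be the trace on that hyperplane. Applying (\ref{trace}) to $\chi_{ij}\Psi$ gives
\[
\||p|^{1/2}\tau_z^{ij}\Psi\|^2\le\sum_{k\in\{i,j\}}\int_{\{\chi_{ij}>0\}}\big(|\partial_k\Psi|^2+9\ell^{-2}|\Psi|^2\big).
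\]
At any configuration, a given index $k$ belongs to at most $2(m-1)$ pairs with $\chi_{ij}>0$. Sum over pairs, integrate against $|v|$ and use $2(m-1)L\le\frac12(N-1)$. This yields
\[
\frac1{N-1}\sum_{i<j}|W_{ij}(\Psi,\Psi)|\le\frac12\|\nabla\Psi\|^2+\frac92N\|\ell^{-1}\Psi\|^2,
\]
which implies the claim.
\end{proof}

Next we show that states with at most $M$ excitations have no small clusters of $m$ particles, up to a rapidly decaying probability.

\begin{lem}\label{cluster}
On the full space $L^2(\rr^N)$, we have $\|\ell^{-3}\Pi_M\|\le C$.
\end{lem}

\begin{proof}
Let $\Psi=\Pi_M\Psi$ be normalized. It is an orthogonal sum of at most $2^N$ functions $\Psi_A=\prod_{j\in A}Q_j\prod_{j\notin A}P_j\Psi$ with $|A|\le M$. Put $k=m-M-1$, so that $k\ge N/(16L)\ge7$.

If $|S|=m$, then $S\setminus A$ contains $k+1$ indices. Under the measure $|\Psi_A|^2$, the corresponding variables are independent with density $|u|^2\le R^2$. So the set where $\{x_j\}_{j\in S}$ has diameter at most $s$ has measure at most $(2sR^2)^k\|\Psi_A\|^2$. A union bound over $S$ and Cauchy-Schwarz in $A$ give
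\[
\|\mathbf 1(\ell\le s)\Psi\|^2\le4^N(2sR^2)^k\le(s/s_0)^7\qquad\text{for } s\le s_0:=\frac{4^{-16L}}{2R^2}.
\]
Integrating the distribution function, we get $\|\ell^{-3}\Psi\|^2\le7s_0^{-6}$.
\end{proof}

For an energy scale $E\ge N$, define the weights
\[
\omega=(1+\cV/E)^{1/2},\qquad\omega_n=\min\{\omega,n\}.
\]
The functions $\omega^{-1}$ and $\omega_n$ are bounded and Lipschitz, and
\begin{align}\label{weight}
1\le\omega\le1+4/\ell,\qquad|\nabla\omega_n|\le\sqrt2\,\omega_n/\ell .
\end{align}
By Lemma \ref{cluster}, the operator $\cT=(\omega\Pi_M)^*$ has norm at most $C$. It satisfies $\cT\omega^{-1}=\Pi_M$.

\begin{cor}\label{transfer}
The operator $\cT$ is bounded on $\HH^1$, and
\[
\|\cK^{1/2}\cT A\|\le C\big(\|\nabla A\|+\sqrt N\|A\|\big).
\]
\end{cor}

\begin{proof}
Let $\Pi'=\mathbf 1(Q_2+\dots+Q_N\le M-1)$. This projection commutes with $\partial_1$, and $\Pi'\le\Pi_M$ and $Q_1\Pi_M=Q_1\Pi'$. By symmetry, (\ref{weight}) and Lemma \ref{cluster},
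\begin{align*}
\|\cK^{1/2}\Pi_M\omega_nA\|&=\sqrt N\|\ip{p_1}Q_1\Pi'\omega_nA\|\\
&\le C\sqrt N\big(\|\Pi_M\omega_nA\|+\|\Pi_M\partial_1(\omega_nA)\|\big)\le C\sqrt N\big(\|A\|+\|\partial_1A\|\big).
\end{align*}
Now $\Pi_M\omega_nA=\cT(\omega_n/\omega)A\to\cT A$ and $\sqrt N\|\partial_1A\|=\|\nabla A\|$. The estimate follows by lower semicontinuity, and boundedness on $\HH^1$ follows from (\ref{TK}).
\end{proof}

\section{Application of the Form Estimates}\label{s4}

We now apply the previous section to the exact Hamiltonian. We do not know that the domain of a realization lies in $H^1$, but its part with at most $M$ excitations does. The proof is a weighted estimate of Agmon type \cite{Agm}, used by duality.

\begin{prop}[Elliptic Estimate]\label{elliptic}
Realizations exist. If $H$ is a realization and $\Theta\in D(H)$, then $\Pi_M\Theta\in\HH^1$ and, for every $E\ge N$,
\begin{align}\label{ell1}
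\|(1+\cK/E)^{1/2}\Pi_M\Theta\|\le C\big(\|\Theta\|+E^{-1}\|H\Theta\|\big).
\end{align}
Moreover,
\begin{align}\label{ell2}
\ip{H\Theta,\Psi}=\sH(\Pi_M\Theta,\Psi)\qquad\text{for all }\Psi\in\Pi_{M-2}\HH^1 .
\end{align}
\end{prop}

\begin{proof}
By Proposition \ref{stab}, $\mathsf B=\sH+E\omega^2$ is a coercive isomorphism $\HH^1\to\HH^{-1}$. For $g\in\HH^{-1}$ put $\Xi_g=\mathsf B^{-1}\omega^{-1}g$.

First let $g\in\HH$ and write $\Xi=\Xi_g$. For real, bounded, Lipschitz $\chi$ we have $\re\ip{\chi^2f,pf}=\ip{\chi f,p(\chi f)}$. Hence the interaction produces no localization error, and
\begin{align*}
\re\ip{\omega_n\Xi,(\omega_n/\omega)g}=\re\mathsf B(\omega_n^2\Xi,\Xi)
&=\mathsf B(\omega_n\Xi,\omega_n\Xi)-\||\nabla\omega_n|\Xi\|^2\\
&\ge\tfrac14\big(\|\nabla(\omega_n\Xi)\|^2+E\|\omega\omega_n\Xi\|^2\big).
\end{align*}
Here we used Proposition \ref{stab} and $|\nabla\omega_n|^2\le\frac14\cV\omega_n^2$. The left side is at most $\|\omega_n\Xi\|\|g\|$, so $\omega_n\Xi$ is bounded in $H^1$. Letting $n\to\infty$ gives $\|\nabla(\omega\Xi)\|^2+E\|\omega^2\Xi\|^2\le4|\ip{\omega\Xi,g}|$. Therefore
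\begin{align}\label{agmon}
\sqrt E\,\|\omega^2\Xi_g\|\le4\|(E-\Delta)^{-1/2}g\| .
\end{align}
By density, (\ref{agmon}) holds for all $g\in\HH^{-1}$.

For $g\in\HH$ we now have $\sH\Xi_g=\omega^{-1}g-E\omega^2\Xi_g\in\HH$, so $\Xi_g\in\mathcal D$. These vectors are dense in $\HH$, because the adjoint $\omega^{-1}\mathsf B^{-1}$ is injective. Thus $\sH|_{\mathcal D}$ is densely defined and symmetric. Since $v$ is even, it commutes with the conjugation $\Psi(X)\mapsto\overline{\Psi(-X)}$. By von Neumann's theorem it has a self-adjoint extension.

Let $H$ be any such extension and $\Theta\in D(H)$. For $g\in\HH$,
\begin{align}\label{dual}
\ip{\omega^{-1}\Theta,g}=\ip{H\Theta,\Xi_g}+E\ip{\Theta,\omega^2\Xi_g}.
\end{align}
By (\ref{agmon}) and duality, $\omega^{-1}\Theta\in\HH^1$ and
\[
\|(E-\Delta)^{1/2}\omega^{-1}\Theta\|\le4\sqrt E\big(\|\Theta\|+E^{-1}\|H\Theta\|\big).
\]
Corollary \ref{transfer} with $A=\omega^{-1}\Theta$ gives (\ref{ell1}). Also, (\ref{dual}) extends by continuity to all $g\in\HH^{-1}$.

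Finally, let $\Psi\in\Pi_{M-2}\HH^1$. Lemma \ref{cluster} gives $\omega^3\Psi\in\HH$, so we may define $g\in\HH^{-1}$ by
\[
\ip{A,g}=\sH(\cT A,\Psi)+E\ip{A,\omega^3\Psi},\qquad A\in\HH^1 .
\]
A two-body form changes $\cN$ by at most two, so $\sH(\Pi_MA,\Psi)=\sH(A,\Psi)$. Replacing $A$ by $\omega^{-1}A$ shows that $\omega^{-1}g=\mathsf B\Psi$, that is, $\Xi_g=\Psi$. For this $g$, the identity (\ref{dual}) reduces to (\ref{ell2}).
\end{proof}

\section{Estimates for the Inhomogeneous Fluctuation Equation}\label{s5}

The main result of this section is Proposition \ref{compare}. We first write the dynamics in terms of excitations, as in \cite{LNS,MPP}. Assume $u_0\in H^3$, so that $u\in C^1([0,T];H^1)$, and let $R$ bound $\|u(t)\|_{H^1}$ on $[0,T]$. Define
\begin{gather*}
\ip{f,K_0g}=W(f\otimes u,g\otimes u),\qquad \ip{f,K_1g}=W(f\otimes u,u\otimes g),\\
h=p^2+K_0,\qquad\mu=\ip{u,K_0u},\qquad r=hu-iu_t,\qquad\nu=\ip{u,r}\in\rr,\\
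Z=W-K_0\otimes1-1\otimes K_0+\mu .
\end{gather*}
Then $Z(f\otimes u,g\otimes u)=0$ for all $f,g$, and
\begin{align}\label{center}
\sH=\sum_jh_j-\frac{N\mu}2+\frac1{N-1}\sum_{i<j}Z_{ij}.
\end{align}
If $v=\lambda\delta$, then $K_0g=K_1g=\lambda\bar u\,p(ug)$, the residual $r$ vanishes, and $\mu$ is as in Theorem \ref{main1}.

\begin{lem}\label{Zlem}
Write $\|F\|_*=\|\ip{p_1}F\|+\|\ip{p_2}F\|$, and let $Z$ act on the first two variables. Then $\|K_0g\|+\|K_1g\|\le C\|g\|_{H^1}$ and
\begin{subequations}
\begin{align}
|Z(F,G)|&\le C\|F\|_*\|G\|_*,\label{Za}\\
|Z(F,u\otimes\phi)|&\le C\|F\|^{1/2}\|F\|_*^{1/2}\|\ip{p_1}\phi\|,\label{Zb}\\
|Z(F,u\otimes\phi)|&\le C\|F\|_*\|\phi\|^{1/2}\|\ip{p_1}\phi\|^{1/2}.\label{Zc}
\end{align}
\end{subequations}
In $\|\ip{p_1}\phi\|$ the derivative acts on the first variable of $\phi$.
\end{lem}

\begin{proof}
Multiplication by a translate of $u$ is bounded on $L^2$ and on $H^1$. This gives the bounds for $K_0$ and $K_1$. Since $K_0$ is symmetric, it also gives all three estimates for $Z-W$. For $W$ we use (\ref{trace}). We pair the traces in $L^2\times H^1$ for (\ref{Zb}), and in $\dot H^{1/2}\times\dot H^{1/2}$ for (\ref{Za}) and (\ref{Zc}).
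\end{proof}

We identify the spaces $\cF_{u(t)}$ by Kato's parallel transport. Write $iu_t=\kappa u+\zeta$, with $\kappa\in\rr$ and $\zeta\perp u$, and solve
\[
i\partial_tO_t=bO_t,\qquad O_0=1,\qquad b=\kappa P+|\zeta\rangle\langle u|+|u\rangle\langle\zeta| .
\]
The operator $O_t$ is unitary and maps $u_0$ to $u(t)$. Both $O_t$ and its inverse are $C^1$ in time as operators on $L^2$ and on $H^1$. The tensor powers of $O_t^*$ pull vectors and forms on $\cF_{u(t)}$ back to $\cF_{u_0}$. We write $D_t$ for the time derivative taken after this pull-back. For one particle, $D_t=Q\partial_t$.

Let $\cF^1=D(\cK^{1/2})$, with dual $\cF^{-1}$. We call a path $\Phi(t)\in\cF_{u(t)}$ \emph{admissible} if its pull-back lies in $L^\infty_t\cF^1\cap W_t^{1,\infty}\cF^{-1}$. By the Lions-Magenes lemma, admissible paths are norm continuous and their inner products obey the product rule.

Let $\cU_t$ be the map (\ref{exc}) for $u(t)$, multiplied by $\exp(iN\int_0^t(\mu/2-\nu))$. Then
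\begin{align}\label{gen}
(\sH-i\partial_t)\cU_t\Phi=\cU_t(\cG-iD_t)\Phi,\qquad
\cG=\cU_t^*\Big(\sH-\sum_jb_j+N\big(\tfrac\mu2-\nu\big)\Big)\cU_t .
\end{align}
To compute $\cG$, note that $h-b=\nu+Q(h-\nu)Q+|Qr\rangle\langle u|+|u\rangle\langle Qr|$. Insert $P+Q$ in each variable of $Z$ in (\ref{center}), and recall that $a(u)$ produces the factor $\sqrt{N-n}$ on a state with $n$ excitations. We obtain $\cG=\sum_{|k|\le2}\cG_k$, where $\cG_k$ changes $\cN$ by $k$, $\cG_{-k}=\cG_k^*$, and
\begin{subequations}\label{G}
\begin{align}
\ip{\theta_n,\cG_0\phi_n}&=n\Big\langle\theta_n,\Big(h-\nu+\frac{N-n}{N-1}K_1\Big)_{x_1}\phi_n\Big\rangle+\frac{n(n-1)}{2(N-1)}Z(\theta_n,\phi_n),\label{G0}\\
\ip{\theta_{n+1},\cG_1\phi_n}&=\sqrt{(n+1)(N-n)}\,\Big\{\ip{\theta_{n+1},r\otimes\phi_n}+\frac n{N-1}Z(\theta_{n+1},u\otimes\phi_n)\Big\},\label{G1}\\
\ip{\theta_{n+2},\cG_2\phi_n}&=\frac{\sqrt{(N-n)(N-n-1)}}{N-1}\cdot\frac{\sqrt{(n+1)(n+2)}}2\,Z(\theta_{n+2},u\otimes u\otimes\phi_n).\label{G2}
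\end{align}
\end{subequations}
Subscripts on $\theta$ and $\phi$ indicate the number of excitations.

\begin{prop}\label{compare}
Let $E\ge N$ and $e\in\rr$, and let $\Phi=\Pi_{M-2}\Phi$ be admissible. Suppose that for almost every $t\in[0,T]$ and all $\Theta\in\Pi_M\cF^1$,
\begin{align}\label{hyp}
|\ip{\Theta,(\cG-iD_t)\Phi}|+\frac1E|(\sH-e)(\cU_t\Theta,\cU_t\Phi)|\le\eta\,\|(1+\cK/E)^{1/2}\Theta\| .
\end{align}
Then, for every realization $H$ and all $t\in[0,T]$,
\[
\|e^{-itH}\cU_0\Phi(0)-\cU_t\Phi(t)\|\le C(1+T)(1+|e|/E)\,\eta .
\]
\end{prop}

\begin{proof}
Put $\Psi_a(t)=\cU_t\Phi(t)$, $\eta'=(1+|e|/E)\eta$ and $J=(1+i(H-e)/E)^{-1}$. Fix $t$ and a unit vector $g\in\HH$, and let $\Xi(s)=e^{-i(s-t)H}J^*g\in D(H)$. By (\ref{ell1}), the path $\Theta(s)=\Pi_M\cU_s^*\Xi(s)$ satisfies
\[
\|(1+\cK/E)^{1/2}\Theta(s)\|\le C(1+|e|/E).
\]
Its pull-back is $C^1$ in norm, so it is admissible. The product rule, (\ref{ell2}) and (\ref{gen}) give
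\[
\frac d{ds}\ip{\Xi(s),\Psi_a(s)}=i\ip{\Theta(s),(\cG-iD_s)\Phi(s)} .
\]
Integrating and taking the supremum over $g$, we find
\[
\|J(\Psi_a(t)-e^{-itH}\Psi_a(0))\|\le CT\eta' .
\]
It remains to remove $J$. Since $1-J^*=-iE^{-1}(H-e)J^*$, the identity (\ref{ell2}) gives
\[
|\ip{g,(1-J)\Psi_a(t)}|=E^{-1}|(\sH-e)(\cU_t\Theta(t),\Psi_a(t))| .
\]
Hence $\|(1-J)\Psi_a(t)\|\le C\eta'$ for almost every $t$, and then for every $t$ by continuity. As $J$ commutes with $e^{-itH}$, the result follows from the triangle inequality.
\end{proof}

\section{Estimates for the Linearized DNLS Equation}\label{s6}

In this section we bound the antilinear part of the linearized flow, which governs the creation of pairs. We take $v=\lambda\delta$ and $u_0\in H^\infty=\bigcap_kH^k$, but all constants depend only on $L$, $R$ and $T$.

We need the collapsing estimate of Chong \cite[Propositions 6.1 and 6.2]{Cho},
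\begin{align*}
\|\tau_0e^{-it(p_1^2+p_2^2)}\Lambda\|_{L^4(dt)L^2(dx)}\le C\|\Lambda\|_{L^2(\rr^2)} .
\end{align*}
It can also be obtained from the $L^4L^\infty$ Strichartz estimate in the relative variable, at each fixed total momentum, and Minkowski's inequality. For a multiplication operator $c$, the kernel of $e^{isp^2}ce^{isp^2}$ is $e^{is(p_1^2+p_2^2)}\tau_0^*c$. The dual estimate therefore reads
\begin{align}\label{collapse}
\Big\|\int_Ids\ e^{isp^2}c(s)e^{isp^2}\Big\|_{\HS}\le C\|c\|_{L^{4/3}(I)L^2(dx)} .
\end{align}

\begin{lem}\label{system}
Suppose $c_{jk}\in L^1[0,T]L^\infty(dx)$ and $c_{12}\in L^{4/3}[0,T]L^2(dx)$, with norms at most $A$. Let the bounded operators $X_1(t),X_2(t)$ on $L^2(\rr)$ solve
\begin{align}\label{sys}
(\partial_t+ip^2)X_1=c_{11}X_1+c_{12}X_2,\qquad(\partial_t-ip^2)X_2=c_{21}X_1+c_{22}X_2 .
\end{align}
Then $\|X_1(t)\|_{\HS}+\|X_2(t)\|\le C_A(\|X_1(0)\|_{\HS}+\|X_2(0)\|)$.
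\end{lem}

\begin{proof}
Gronwall's inequality bounds both operator norms. So it also bounds $\int_0^T\|F\|\,dt$, where $F=c_{21}X_1+c_{22}X_2$. Put $B(s,t)=\int_s^te^{i\sigma p^2}c_{12}(\sigma)e^{i\sigma p^2}d\sigma$. Substituting Duhamel's formula for $X_2$ into that for $X_1$ gives
\[
e^{itp^2}X_1(t)=X_1(0)+B(0,t)X_2(0)+\int_0^tds\ B(s,t)e^{-isp^2}F(s)+\int_0^tds\ e^{isp^2}c_{11}X_1(s).
\]
By (\ref{collapse}), the first three terms obey the required Hilbert-Schmidt bound. Iterating the last term gives a convergent series in that norm.
\end{proof}

The linearization of (\ref{dnls}) at $u$ is
\begin{align}\label{lin}
iw_t=(h+K_1+K_2)w,\qquad K_2w=2\lambda u(pu)\bar w .
\end{align}
Its propagator $\widetilde S_t$ is real-linear and preserves $\im\ip{\cdot,\cdot}$. Let $\widetilde V_tf=\frac12(\widetilde S_tf+i\widetilde S_t(if))$ be its antilinear part.

\begin{prop}\label{HSprop}
We have $\|\ip p\widetilde V_t\|_{\HS}\le C$ for $0\le t\le T$.
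\end{prop}

\begin{proof}
We use the gauge transformation of Hayashi and Ozawa \cite{Hay,HO}. Let $\varphi=\lambda\int_{-\infty}^x|u|^2$. By (\ref{dnls}), $\varphi_t=-2\lambda\im(\bar uu_x)-\lambda^2|u|^4$. It follows that, for any smooth $g$,
\begin{align}\label{gauge}
(\partial_t+ip^2)(e^{i\varphi}g)=e^{i\varphi}\big(\partial_t+ip^2+2\lambda|u|^2\partial_x+2\lambda u\bar u_x\big)g .
\end{align}
Thus $q_0=e^{i\varphi}u$ and $q_1=e^{i\varphi}u_x$ solve a system with no derivative in the nonlinearity,
\begin{align}\label{qq}
(\partial_t+ip^2)q_0=2\lambda q_0^2\bar q_1,\qquad(\partial_t+ip^2)q_1=-2\lambda\bar q_0q_1^2 .
\end{align}
Since $\|\bar q_0q_1^2\|_{L^1(dx)}\le R^3$, the Strichartz estimate gives $\|q_1\|_{L^4[0,T]L^\infty(dx)}\le C$. Any product of two of $q_0,q_1,\bar q_0,\bar q_1$ therefore satisfies both hypotheses of Lemma \ref{system}.

Let $w=\widetilde S_tf$. By (\ref{gauge}), the pair $(e^{i\varphi}w,e^{-i\varphi}\bar w)$ solves (\ref{sys}) with
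\[
c_{11}=\bar c_{22}=2\lambda(q_0\bar q_1-\bar q_0q_1),\qquad c_{12}=\bar c_{21}=-2\lambda q_0q_1 .
\]
These coefficients are smooth, so $\widetilde S_t$ is well defined and invertible on every $H^k$. For a quantity $Y$ that depends real-linearly on $f$, define a complex-linear operator $Y^-$ by $Y^-\bar f=\frac12(Y(f)+iY(if))$. The operation $Y\mapsto Y^-$ preserves (\ref{sys}), because that system is complex-linear. At $t=0$ we have $w^-=0$ and $(\bar w)^-=1$. Lemma \ref{system} gives
\begin{align}\label{HS0}
\|w^-\|_{\HS}+\|(\bar w)^-\|\le C .
\end{align}

To estimate the derivative, take $f\in H^\infty$. The variations of $\varphi,q_0,q_1$ in the direction $w$ are
\[
\psi=\lambda\int_{-\infty}^x(\bar uw+u\bar w),\qquad w_0=e^{i\varphi}(w+i\psi u),\qquad w_1=e^{i\varphi}(w_x+i\psi u_x).
\]
The function $u+\epsilon w$ solves (\ref{dnls}) up to $\mathcal O(\epsilon^2)$. Differentiating the computation of (\ref{qq}) at $\epsilon=0$, we see that $(w_1,\bar w_0)$ solves (\ref{sys}) with
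\[
c_{11}=-c_{22}=-4\lambda\bar q_0q_1,\qquad c_{12}=-2\lambda q_1^2,\qquad c_{21}=2\lambda\bar q_0^{\,2}.
\]
For $g\in L^2$, the kernel $g(x)\mathbf 1(y<x)u(y)$ has $L^2$ norm at most $\|g\|$. So (\ref{HS0}) implies $\|(\psi g)^-\|_{\HS}\le C\|g\|$. At $t=0$ the term $w_x=f_x$ is complex-linear in $f$, and it does not contribute to $w_1^-$. Hence $\|w_1^-(0)\|_{\HS}+\|(\bar w_0)^-(0)\|\le C$. Lemma \ref{system} and uniqueness for (\ref{sys}) now give $\|w_1^-(t)\|_{\HS}\le C$. Subtracting the term $\psi u_x$, we obtain $\|\partial_xw^-\|_{\HS}\le C$. Since $\widetilde V_tf=w^-\bar f$, the proof is complete.
\end{proof}

\begin{cor}\label{kcor}
The propagator $S_t:u_0^\perp\to u(t)^\perp$ of
\begin{align}\label{linp}
iD_tw=Q(h+K_1+K_2)w
\end{align}
is $Q(t)\widetilde S_t$. Let $U_t$ and $V_t$ be its linear and antilinear parts. Then $U_t$ is invertible, and $k=V_tU_t^{-1}$ satisfies
\[
\ip{f,kg}=\ip{g,kf},\qquad\|\ip pk\|_{\HS}\le C,\qquad\|k\|\le1-1/C .
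\]
\end{cor}

\begin{proof}
The function $iu$ solves (\ref{lin}), so $\re\ip{u,w}$ is conserved along (\ref{lin}). If $w(0)\perp u_0$, it follows that $Qw=w-c(t)iu$ with $c$ real. Thus $Qw$ solves (\ref{lin}) up to a multiple of $u$, which gives (\ref{linp}). Solutions of (\ref{linp}) in $L_t^\infty H^1$ are unique, by Gronwall's inequality in $L^2$.

The map $S_t$ is invertible and preserves $\im\ip{\cdot,\cdot}$. The standard identities for such maps say that $U_t$ is invertible, that $\|U_tf\|^2=\|f\|^2+\|V_tf\|^2$, and that $\ip{U_tf,V_tg}=\ip{U_tg,V_tf}$. Hence $k$ is symmetric, $\|U_t^{-1}\|\le1$ and $\|k\|^2\le\|V_t\|^2/(1+\|V_t\|^2)$. Now apply Proposition \ref{HSprop} to $V_t=Q\widetilde V_t$.
\end{proof}

\section{The Truncated and the Bogoliubov Equations}\label{s7}

We now construct the two paths to which Proposition \ref{compare} will be applied. The energy argument follows Lewin, Nam and Schlein \cite{LNS}. The idea of restoring coercivity by truncating the number of excitations is taken from Nam and Napi\'orkowski \cite{NN}.

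\begin{prop}\label{trunc}
Suppose $u_0\in H^3$, and put $\cA=\cK+1+N\sd^2$. There are constants $C$ and $0<\varepsilon\le1/(16L)$, depending only on $\lambda,L,T,u_0$, with the following properties. First,
\begin{align}\label{Gbd}
|\ip{\Theta,\cG_k\Phi}|+|\ip{\Theta,(D_t\cG_k)\Phi}|\le C\|\cA^{1/2}\Theta\|\|\cA^{1/2}\Phi\|,\qquad|k|\le2 .
\end{align}
Second, for each $\Phi_0\in\Pi_{\varepsilon N}\cF^1$ there is an admissible path $\Phi=\Pi_{\varepsilon N}\Phi$ with
\[
iD_t\Phi=\Pi_{\varepsilon N}\cG\Phi,\qquad\Phi(0)=\Phi_0,\qquad\|\cA^{1/2}\Phi(t)\|\le C\|\cA^{1/2}\Phi_0\| .
\]
\end{prop}

\begin{proof}
For $f_1,\dots,f_4\in H^1$, the quantity $\ip{\tau_z(f_1\otimes f_2),p\,\tau_z(f_3\otimes f_4)}$ equals
\[
\int dx\ \big\{(\bar f_1\,pf_3)(x+z)\,(\bar f_2f_4)(x)+(\bar f_1f_3)(x+z)\,(\bar f_2\,pf_4)(x)\big\}.
\]
Each term pairs an $L^2$ function with a translate of an $H^1$ function. So its $C^1$ norm in $z$ is at most $C\prod\|f_j\|_{H^1}$. Since $u\in C^1_tH^1$, and $r$ vanishes when $v=\lambda\delta$, we obtain
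\begin{align}\label{res}
\|r\|_{H^{-1}}+\|r_t\|_{H^{-1}}+\big|\|u_x\|^2+\tfrac\mu2-\mathcal E(u_0)\big|\le C\sd .
\end{align}
The last term uses conservation of $\mathcal E$.

Note that $\|\cK^{1/2}\phi_n\|=\sqrt n\|\ip{p_1}\phi_n\|$. By Lemma \ref{Zlem} and (\ref{res}), the terms in (\ref{G}) are bounded as follows:
\begin{align*}
&C\|\cK^{1/2}\theta\|\|\cK^{1/2}\phi_n\|&&\text{for the one-body term in (\ref{G0})},\\
&C(n+1+N\sd^2)^{1/2}\|\cK^{1/2}\theta\|\|\phi_n\|&&\text{for (\ref{G2}) and the term containing }r,\\
&C(n/N)^{1/2}\|\cK^{1/2}\theta\|\|\cK^{1/2}\phi_n\|&&\text{for the $Z$ terms in (\ref{G0}) and (\ref{G1})}.
\end{align*}
The pull-backs of $h$, $K_1$ and $Z$ are $C^1$ in time as forms on $H^1(\rr)$ or $H^1(\rr^2)$, uniformly in $v$. Together with (\ref{res}), this gives the same bounds for the time derivatives, and (\ref{Gbd}) follows.

By Lemma \ref{Zlem}, the one-body term is at least $\frac78\cK-C\cN$. The second group of terms is at least $-\frac18\cK-C(\cN+1+N\sd^2)$. On $\cN\le\varepsilon N$ the third group is at least $-C\sqrt\varepsilon\,\cK$. For small $\varepsilon$ and large $C_1$ we conclude that
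\[
\tfrac12\cA\le\mathcal Y:=\cG+C_1(\cN+1+N\sd^2)\le C\cA\qquad\text{on }\Pi_{\varepsilon N}\cF^1 .
\]

Choose increasing finite-dimensional complex subspaces $\mathfrak h_j\subset u_0^\perp\cap H^1$ whose union is dense in $u_0^\perp\cap H^1$. Compress the pulled-back equation to the Fock space over $\mathfrak h_j$, and approximate $\Phi_0$ in $\cF^1$. The compression commutes with $\cN$. So the solutions $\Phi^j$ satisfy
\[
\frac d{dt}\ip{\Phi^j,\mathcal Y\Phi^j}=\ip{\Phi^j,(D_t\cG+iC_1[\cG,\cN])\Phi^j}\le C\ip{\Phi^j,\mathcal Y\Phi^j},
\]
by (\ref{Gbd}). Gronwall's inequality and a weak limit give the required path.
\end{proof}

Now let $v=\lambda\delta$. The \emph{Bogoliubov Hamiltonian} $\mathbb H$ is the form on all of $\cF^1$ obtained from (\ref{G}) by letting $N\to\infty$ at fixed $n$. Thus $\cG_{\pm1}$ and the $Z$ term in $\cG_0$ are dropped, and the two remaining $N$-dependent ratios become one.

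\begin{prop}\label{bog}
Suppose $v=\lambda\delta$ and $u_0\in H^\infty$. The equation $iD_t\Phi_B=\mathbb H\Phi_B$, with the vacuum as initial state, has a unique admissible solution $\Phi_B=(\phi_n)$. It has norm one, and
\begin{align}\label{decay}
\|(\cK+1)^{1/2}\phi_n(t)\|\le Ce^{-cn},\qquad0\le t\le T,
\end{align}
where $C,c>0$ depend only on $L$, $R$ and $T$.
\end{prop}

\begin{proof}
The bounds in the previous proof hold for $\mathbb H$ with $\sd=0$ and without truncation, since the third group of terms is absent. Compress to the Fock space over $\mathfrak h_j$, where $\mathbb H$ is a quadratic Hamiltonian in finitely many modes. The same energy estimate yields an admissible solution as a weak limit of solutions $\Phi_B^j$. The product rule gives conservation of the norm, and hence uniqueness. In particular, $\Phi_B^j(t)\to\Phi_B(t)$ strongly. The constants in this step depend on higher norms of $u$, but we use the step only qualitatively.

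Let $S_t^j=U_t^j+V_t^j$ be the propagator of the compression of (\ref{linp}), and put $A(w)=a^*(w)-a(w)$. The canonical commutation relations show that $A(S_t^jf)\Phi_B^j(t)$ solves the compressed Bogoliubov equation. The combination $(A(S_t^jf)+iA(S_t^j(if)))\Phi_B^j(t)$ vanishes at $t=0$, and therefore for all $t$. That is,
\[
a(U_t^jf)\Phi_B^j(t)=a^*(V_t^jf)\Phi_B^j(t),\qquad f\in\mathfrak h_j .
\]
For fixed $f$, the energy estimate for $\ip{w,(h+K_1+C)w}+\re\ip{w,K_2w}$ bounds $S^j_tf$ in $H^1$ uniformly in $j$. By uniqueness, $S_t^jf\to S_tf$ weakly. Testing against vectors with finitely many particles and passing to the limit, we find
\[
a(g)\phi_1=0,\qquad a(g)\phi_{n+2}=a^*(kg)\phi_n\qquad\text{for all }g\perp u(t),
\]
with $k$ as in Corollary \ref{kcor}.

Let $(e_l)\subset H^1$ be an orthonormal basis of $L^2$. Sum the squared norms of this identity over $g=Qe_l$, and then over $g=Q\ip pe_l$. Using the symmetry of $k$, we get
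\begin{align*}
(n+2)\|\phi_{n+2}\|^2&\le\big(\|k\|_{\HS}^2+n\|k\|^2\big)\|\phi_n\|^2,\\
\|\cK^{1/2}\phi_{n+2}\|^2&\le(n+1)\|\ip pk\|_{\HS}^2\|\phi_n\|^2 .
\end{align*}
Since $\|\phi_n\|\le1$, Corollary \ref{kcor} gives (\ref{decay}).
\end{proof}

\section{The Mean-Field Limit}\label{s8}

In this section we verify the hypothesis (\ref{hyp}) for the two paths of \S\ref{s7}.

\subsection{Proofs of Estimates (\ref{norm}) and (\ref{dep1})}

Suppose first that $u_0\in H^\infty$. We apply Proposition \ref{compare} with $\Phi=\Pi_{M-2}\Phi_B$ and $e=0$. All constants below depend only on $L$, $R$ and $T$. We have
\[
(\cG-iD_t)\Phi=(\cG-\mathbb H)\Phi+[\mathbb H,\Pi_{M-2}]\Phi_B .
\]
The commutator involves only the $\phi_n$ with $n\ge M-3$, which are exponentially small in $N$ by (\ref{decay}). The two $N$-dependent ratios retained in $\mathbb H$ differ from one by at most $(n+1)/(N-1)$. The $Z$ term in (\ref{G0}) carries a factor $1/(N-1)$. By Lemma \ref{Zlem} and (\ref{decay}), all these terms, paired with $\Theta$, contribute at most $CN^{-1}\|(\cK+1)^{1/2}\Theta\|$.

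The remaining terms are $\cG_{\pm1}$, in which $r=0$. We use (\ref{Zb}) for $\cG_1$ and (\ref{Zc}) for $\cG_{-1}$, so that only half a derivative falls on $\Theta$. Summing over $n$ with (\ref{decay}) gives
\[
|\ip{\Theta,\cG_{\pm1}\Phi}|\le CN^{-1/2}\|\Theta\|^{1/2}\|\cK^{1/2}\Theta\|^{1/2}.
\]
Finally, (\ref{Hbdd}), (\ref{TK}) and (\ref{decay}) give
\[
|\sH(\cU_t\Theta,\cU_t\Phi)|\le C\sqrt{NE}\,\|(1+\cK/E)^{1/2}\Theta\| .
\]
Thus (\ref{hyp}) holds with
\[
\eta=C\big(N^{-1}E^{1/2}+N^{-1/2}E^{1/4}+N^{1/2}E^{-1/2}\big).
\]
Choosing $E=N^{4/3}$, we obtain
\begin{align}\label{final}
\|\cU_t^*e^{-itH}u_0^{\otimes N}-\Phi_B(t)\|\le CN^{-1/6}.
\end{align}

Now let $u_0\in H^1$, and choose normalized $u_0^{(l)}\in H^\infty$ converging to $u_0$ in $H^1$. The solutions converge in $C([0,T];H^1)$, so (\ref{decay}) and (\ref{final}) hold uniformly for large $l$. View all vectors in the Fock space over $L^2(\rr)$. For fixed $N$ and $H$, the first vector in (\ref{final}) converges as $l\to\infty$. Therefore
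\[
\limsup_{l,l'\to\infty}\|\Phi_B^{(l)}(t)-\Phi_B^{(l')}(t)\|\le2CN^{-1/6}
\]
for every large $N$. Hence $\Phi_B^{(l)}(t)$ converges to a unit vector $\Phi_B(t)\in\cF_{u(t)}$, which does not depend on $N$ or $H$. The estimate (\ref{final}) passes to the limit and implies (\ref{norm}). The bound $\|\phi_n\|\le Ce^{-cn}$ also passes to the limit. Since $\|Q_1\Psi\|^2=N^{-1}\|\cN^{1/2}\Psi\|^2$ on $\HH$, the triangle inequality gives (\ref{dep1}). This proves Theorem \ref{main1}. \qed

\subsection{Proof of Estimate (\ref{dep2})}

Put $\sigma^2=\|\ip{p_1}Q_1(0)\Psi_0\|^2+N^{-1}+\sd^2$, and take $\varepsilon$ from Proposition \ref{trunc}. We may assume $\varepsilon N\ge4$, since otherwise (\ref{dep2}) is trivial. Let $\Phi$ be the truncated solution with $\Phi_0=\Pi_{\varepsilon N}\cU_0^*\Psi_0$. Then
\[
\|\Phi(t)\|\le1,\qquad\|\cA^{1/2}\Phi(t)\|\le C\sqrt N\sigma .
\]
Let $f(n)=\min\{1,(2-4n/(\varepsilon N))_+\}$, and write $f$ for $f(\cN)$. Since $\varepsilon N\le M$, the path $f\Phi$ is supported in $\cN\le M-2$. We apply Proposition \ref{compare} to it, with $E=N$ and $e=N\mathcal E(u_0)$. Note that $\cA\le CN(1+\cK/N)$.

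We have
\[
(\cG-iD_t)f\Phi=[\cG,f]\Phi=\sum_{|k|\le2}\cG_k\big(f(\cN)-f(\cN+k)\big)\Phi .
\]
The differences of $f$ are $\mathcal O(N^{-1})$. By (\ref{Gbd}),
\[
|\ip{\Theta,(\cG-iD_t)f\Phi}|\le\frac CN\|\cA^{1/2}\Theta\|\|\cA^{1/2}\Phi\|\le C\sigma\|(1+\cK/N)^{1/2}\Theta\| .
\]
Next, (\ref{gen}) and the identity $\kappa+\nu=\ip{u,hu}$ give
\begin{align*}
\cU_t^*(\sH-e)\cU_t=\cG-\kappa\cN+a^*(\zeta)\sqrt{N-\cN}+\sqrt{N-\cN}\,a(\zeta)+N\big(\|u_x\|^2+\tfrac\mu2-\mathcal E(u_0)\big).
\end{align*}
By (\ref{Gbd}) and (\ref{res}), the second term of (\ref{hyp}) is at most
\[
\frac CN\|\cA^{1/2}\Theta\|\|\cA^{1/2}\Phi\|+\frac C{\sqrt N}\|\Theta\|\|(\cN+1)^{1/2}\Phi\|+C\sd\|\Theta\|\le C\sigma\|(1+\cK/N)^{1/2}\Theta\| .
\]
So (\ref{hyp}) holds with $\eta=C\sigma$. At the initial time, Chebyshev's inequality gives
\[
\|\Psi_0-\cU_0f\Phi_0\|\le\|\mathbf 1(\cN>\varepsilon N/4)\Psi_0\|\le C\sigma .
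\]
Hence $\|e^{-itH}\Psi_0-\cU_tf\Phi(t)\|\le C\sigma$. Finally, $\|Q_1\cU_tf\Phi\|\le N^{-1/2}\|\cN^{1/2}\Phi\|\le C\sigma$. This proves Theorem \ref{main2}. \qed

\subsection{Optimality of the Depletion Rate}\label{opt}

Let $v=\lambda\delta$ with $\lambda\ne0$, and let $u_0\in H^\infty$. By (\ref{final}),
\[
\liminf_{N\to\infty}N\|Q_1(t)e^{-itH}u_0^{\otimes N}\|^2\ge2\|\phi_2(t)\|^2 .
\]
For $g\in u_0^\perp\cap H^1$, the Bogoliubov equation gives
\[
\frac d{dt}\Big|_{t=0}\ip{(O_tg)^{\otimes2},\phi_2(t)}=-\frac{i\lambda}{\sqrt2}\int dx\ \bar g^{\,2}\,p(u_0^2).
\]
If this vanished for all such $g$, then by polarization multiplication by $p(u_0^2)$ would have finite rank. That would force $u_0=0$. Hence $\phi_2(t)\ne0$ for all small $t>0$. At these times the depletion is of order exactly $1/N$.

\end{document}
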